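\documentclass{amsart}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Groups of large finite amenability degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a countable group $\Gamma$, we study its amenability degree $a(\Gamma)$, the supremum of all $m$ such that the $m$-th Cartesian power of some amenable action of $\Gamma$ has finitely many ergodic components. We show that $a(\Gamma)\leq 2n+1$ if the $\ell^2$-Betti number of $\Gamma$ in degree $n\geq1$ is not zero. For each $k\geq2$ we then construct a direct limit of hyperbolic groups which has a nonzero $k$-th $\ell^2$-Betti number and an amenable action with ergodic $k$-th power. Thus the amenability degree takes arbitrarily large finite values, which answers a question of Monod.
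\end{abstract}

\maketitle

\section{Introduction and notation}

By a theorem of Burger and Monod \cite{BM} and Kaimanovich \cite{K}, every countable group $\Gamma$ has a nonsingular action on a standard probability space $B$ which is amenable in the sense of Zimmer \cite{Z} and such that the diagonal action on $B^2$ is ergodic. Since the bounded cohomology of $\Gamma$ can be computed from the invariant functions on the powers of any amenable space, it is useful to know how large an exponent is possible here. For this reason Monod \cite{M1} introduced the \emph{amenability degree}
$$a(\Gamma)=\sup\{m:\ B^m\mbox{ has finitely many ergodic components for some amenable }B\}.$$
We shall also consider the number $e(\Gamma)$, defined in the same way but with $B^m$ required to be ergodic. Thus $2\leq e(\Gamma)\leq a(\Gamma)$. For nonabelian free groups both numbers are $2$, while for amenable groups both are infinite. The action of ${\rm PGL}_2(\mathbb{Q})$ on the rational projective line is amenable and has finitely many orbits on triples, but not on quadruples.

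There are two basic questions about the range of this invariant (see \cite[Problem H]{M1}): whether $a(\Gamma)=\infty$ forces $\Gamma$ to be amenable, and whether it is possible that
\begin{equation}\label{q}3<a(\Gamma)<\infty.\end{equation}
The first one was answered in the negative in \cite{M2}, by means of lamplighter groups. As far as we know, the second one has remained open. The lamplighter argument makes all the powers ergodic at once, while the usual obstructions (quasimorphisms, cross ratios, actions on trees) appear already on triples or quadruples. We shall show that (\ref{q}) does occur: for each $k\geq2$ there is a countable group with
\begin{equation}\label{main}k\leq e(\Gamma)\leq k+1\ \ \ \mbox{and}\ \ \ k\leq a(\Gamma)\leq 2k+1.\end{equation}
We do not determine the exact values within these bounds.

The lower bound in (\ref{main}) will come from the following property.
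\begin{itemize}
\item[(P$_k$)] For each finite set $E\subseteq\Gamma$ there are finite subgroups $K_1,\ldots,K_k$ of $\Gamma$ such that for all $g_1,\ldots,g_k\in E$ there is $\gamma\in\Gamma$ with $\gamma g_i\in K_i$ for $i=1,\ldots,k$.
\end{itemize}
To obtain this for one set $E$, we may adjoin a free generator $\gamma$ for each $k$-tuple and then pass to a quotient in which, for each $i$, the elements $\gamma g_i$ generate a finite group. This has to be repeated infinitely often, so for the upper bound we need an obstruction which survives all the steps. It turns out that the quotients can be chosen so that no homology is lost in degree $k$. Hence the $\ell^2$-Betti number $\beta_k(\Gamma)$ can be kept positive, and it remains to show that this limits the ergodicity of \emph{all} amenable actions.

In Section 2 we prove that $\beta_0(\Gamma)=\ldots=\beta_n(\Gamma)=0$ if $\Gamma$ has an amenable action, preserving a $\sigma$-finite measure, whose $(n+1)$-st power is conservative. For actions on countable sets this goes back to Cheeger and Gromov \cite{CG}; see also Bader, Furman and Sauer \cite{BFS}. We pass from a general action to a countable set by means of a Poisson process. In degree one, where it gives bounds on cost, the combination of Poisson processes with double recurrence is due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} and to Bevilacqua and Bowen \cite{BB}. In Section 3 we remove the assumption of an invariant measure and deduce that $a(\Gamma)\leq2n+1$ and $e(\Gamma)\leq n+1$ whenever $\beta_n(\Gamma)>0$ and $n\geq1$.

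The required quotients are constructed in Section 4. There we follow the height reduction of Agol, Groves and Manning \cite{A}, \cite{AGM1} and keep track of homology by means of a theorem of Sun \cite{Su}. (For related uses of that theorem see \cite{PS} and, in connection with $\ell^2$-Betti numbers, \cite{FS}.) In Section 5 we prove (\ref{main}).

By a \emph{$\Gamma$-space} we mean a nonzero standard $\sigma$-finite measure space with a nonsingular action of $\Gamma$. Products carry the diagonal action. We shall use the facts that amenability passes to extensions and to non-null invariant subsets, and that the orbit relation of an amenable action is hyperfinite (\cite{Z}, \cite{AEG}, \cite{CFW}). We denote by $\U(\Gamma)$ the algebra of operators affiliated with the group von Neumann algebra of $\Gamma$, so that
$$\beta_n(\Gamma)=\dim_{\U(\Gamma)}H_n(\Gamma;\U(\Gamma)).$$
Here $\Gamma$ acts on the coefficients by right multiplication and $\dim$ is L\"uck's dimension function, which is additive on exact sequences and continuous on increasing unions \cite[Chapters 6 and 8]{L}. All modules are complex vector spaces.

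\section{Recurrence and the vanishing of $\ell^2$-Betti numbers}

Throughout the section $\Gamma$ is a countable group. A non-null subset $W$ of a $\Gamma$-space is called \emph{wandering} if $\gamma W\cap W$ is null for all but finitely many $\gamma\in\Gamma$. The space is \emph{conservative} if it has no wandering sets. We collect some elementary facts in a remark.

\begin{re}\label{re}
(i) In a conservative space almost every point $x$ of a measurable set $D$ satisfies $\gamma x\in D$ for infinitely many $\gamma$. Otherwise there would be a non-null set of points of $D$ for which all such $\gamma$ lie in one finite set, and this set would be wandering.

(ii) Suppose that the measure is invariant, $W$ is wandering and $Q$ has finite measure. Then for almost every $x\in W$ there are only finitely many $\gamma$ with $\gamma x\in Q$. Indeed, the function $\sum_{\gamma}1_{\gamma W}$ is essentially bounded, hence
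$$\int_W\sum_{\gamma}1_Q(\gamma x)\,dx=\int_Q\sum_{\gamma}1_{\gamma W}(x)\,dx<\infty.$$

(iii) If $X$ is conservative and measure preserving and $Y$ is a $\Gamma$-space with a finite invariant measure, then $Y\times X$ is conservative. To see this, apply (ii) to the sets $Y\times Q$, where $Q\subseteq X$ has finite measure, and use (i).
\end{re}

We shall use the algebraic approach of Sauer \cite{S} to the theory of Gaboriau \cite{G}. Let $(Y,P)$ be an essentially free probability measure preserving $\Gamma$-space. Let $\A$ be the algebra of all classes of measurable functions on $Y$ and $\U$ the algebra of operators affiliated with $L^{\infty}(Y)\rtimes\Gamma$. We write $u_{\gamma}$ for the canonical unitaries and $\tau$ for the trace. The rings $\A$ and $\U(\Gamma)$ are von Neumann regular, so $\U$ is flat over both. Since induction along a trace preserving inclusion does not change dimensions (\cite{S}, \cite{L}), we have
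\begin{equation}\label{betti}\beta_n(\Gamma)=\dim_{\U}H_n(\Gamma;\U).\end{equation}

A \emph{fibred space} is a standard Borel space $X$ with a countable-to-one Borel map to $Y$. It carries the measure $\mu_X(D)=\int_Y|D_y|\,dP(y)$, where $D_y$ is the fibre of $D$ over $y$. We denote by $C(X)$ the $\A$-module of classes of measurable functions on $X$ which have finite support in almost every fibre, and we put
$$M(X)=\U\otimes_{\A}C(X).$$
A fibre preserving map $X\to X'$ induces a map $C(X)\to C(X')$ by summation over preimages. If $\Gamma$ acts on $X$ and the map to $Y$ is equivariant, then $\mu_X$ is invariant and $\Gamma$ acts $\U$-linearly on $M(X)$ by $\gamma(u\otimes c)=uu_{\gamma}^{-1}\otimes\gamma c$. In particular $M(Y)$ is the coefficient module in (\ref{betti}).

Call an $\A$-module $N$ \emph{negligible} if for each $x\in N$ there are projections $p\in\A$ of arbitrarily small trace with $px=x$. Then the submodule generated by $1\otimes x$ is a quotient of each such $\U p$, hence $\U\otimes_{\A}N$ has dimension $0$. It follows from this and the flatness of $\U$ that an equivariant map of $\A$-modules with negligible kernel and cokernel does not change the dimensions of the modules $H_q(\Gamma;\U\otimes_{\A}\,\cdot\,)$. Further, a fibred space $D$ is a disjoint union of countably many sections over subsets $Y_l$ of $Y$, and the inclusion $\bigoplus_l\A1_{Y_l}\subseteq C(D)$ has negligible cokernel. Therefore
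\begin{equation}\label{dim}\dim_{\U}M(D)=\mu_D(D).\end{equation}

\begin{lemma}\label{le}
If a fibred $\Gamma$-space $X$ is amenable and conservative, then $\dim_{\U}H_q(\Gamma;M(X))=0$ for all $q\geq0$.
\end{lemma}

\begin{proof}
We can write $X$ as a disjoint union of countably many invariant sets $X^l$, each of which is the saturation of a set of finite measure. The inclusion $\bigoplus_lC(X^l)\subseteq C(X)$ has negligible cokernel, so we may assume that $X=\Gamma D$ with $\mu_X(D)<\infty$.

The action on $X$ is essentially free, hence by Remark \ref{re}(i) the restriction of the orbit relation to $D$ has infinite classes almost everywhere. After discarding a null set, this restriction is an increasing union of Borel equivalence relations $R_j$ with finite classes. Let $D_j\subseteq D$ be a Borel transversal for $R_j$. Then
\begin{equation}\label{small}\mu_X(D_j)=\int_D\frac{d\mu_X(x)}{|[x]_{R_j}|}\stackrel{j\to\infty}{\longrightarrow}0.\end{equation}
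Consider the $\Gamma$-spaces $\Gamma\times D_j$, fibred over $Y$ through the maps $(\gamma,x)\mapsto\gamma x$ onto $X$. For $x\in D_j$ let $x'\in D_{j+1}$ be the representative of its $R_{j+1}$-class and write $x=\delta x'$ with $\delta\in\Gamma$. Then $(\gamma,x)\mapsto(\gamma\delta,x')$ is an equivariant map $\Gamma\times D_j\to\Gamma\times D_{j+1}$ over $X$. So we have a map
$$\varinjlim C(\Gamma\times D_j)\to C(X).$$
It is surjective, since $\Gamma\times D_1\to X$ has a Borel section. By freeness, two points of $\Gamma\times D_j$ with the same image in $X$ have the same image in $\Gamma\times D_l$ for all large $l$. Hence an element of the kernel vanishes in almost every fibre at some finite stage, which implies that the kernel is negligible. Since homology commutes with direct limits, it suffices to show that $\varinjlim H_q(\Gamma;M(\Gamma\times D_j))$ has dimension $0$.

The inclusion $\bigoplus_{\gamma}C(\{\gamma\}\times D_j)\subseteq C(\Gamma\times D_j)$ has negligible cokernel, and after tensoring with $\U$ its left side becomes the induced module $\bc\Gamma\otimes_{\bc}M(D_j)$. So by (\ref{dim}) the dimension of $H_q(\Gamma;M(\Gamma\times D_j))$ is $\mu_X(D_j)$ if $q=0$ and is $0$ if $q>0$. The map from any term of the direct system to the limit factors through all the later terms, hence by (\ref{small}) its image has dimension $0$. The limit is the increasing union of these images.
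\end{proof}

\begin{theorem}\label{th1}
Let $(\Omega,\mu)$ be an amenable $\Gamma$-space with an invariant measure. If $\Omega^{n+1}$ is conservative, then $\beta_i(\Gamma)=0$ for all $i\leq n$.
\end{theorem}

\begin{proof}
Clearly $\Omega^{p+1}$ is conservative for all $p\leq n$. We may replace $\Omega$ by $\Omega\times\br$, with the trivial action on $\br$ (apply Remark \ref{re}(iii) to unit cubes), and so assume that $\mu$ is infinite and has no atoms. Let $Y_0$ be the probability space of the Poisson process on $\Omega$ with intensity $\mu$. Its points are countably infinite subsets of $\Omega$ and its measure is $\Gamma$-invariant. Let $Y$ be the product of $Y_0$ with the Bernoulli shift $[0,1]^{\Gamma}$, so that $Y$ is essentially free, and for $y\in Y$ let $\Pi_y\subseteq\Omega$ be the corresponding set. Put
$$X_p=\{(y,\omega_0,\ldots,\omega_p):\ y\in Y,\ \omega_0,\ldots,\omega_p\in\Pi_y\mbox{ distinct}\}.$$
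By the Mecke formula \cite[Theorem 4.4]{LP}, removing the points $\omega_0,\ldots,\omega_p$ from $\Pi_y$ defines an equivariant measure preserving isomorphism
$$(X_p,\mu_{X_p})\cong(Y\times\Omega^{p+1},P\times\mu^{p+1}).$$
So $X_p$ is amenable, being an extension of $\Omega$, and for $p\leq n$ it is conservative by Remark \ref{re}(iii).

The alternating sums of the maps which omit one of the points $\omega_j$ make
$$\ldots\to C(X_1)\to C(X_0)\to C(Y)\to0$$
a chain complex. It is exact. Indeed, in the fibre over $y$ a cycle involves only finitely many points of $\Pi_y$, so it is the boundary of its cone with the vertex at the first unused point in a fixed measurable enumeration of $\Pi_y$. By flatness the complex remains exact after tensoring with $\U$. So there are exact sequences
$$0\to Z_p\to M(X_p)\to Z_{p-1}\to0\ \ \ (p\geq0),\ \ \ \mbox{where }Z_{-1}=\U.$$
For $i\leq n$ the long exact sequences, Lemma \ref{le} and (\ref{betti}) now give
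$$\beta_i(\Gamma)=\dim_{\U}H_i(\Gamma;Z_{-1})=\dim_{\U}H_{i-1}(\Gamma;Z_0)=\ldots=\dim_{\U}H_0(\Gamma;Z_{i-1}).$$
The last module is a quotient of $H_0(\Gamma;M(X_i))$, hence its dimension is $0$.
\end{proof}

\section{The case of nonsingular actions}

In this section $(B,\nu)$ is a $\Gamma$-space with $\nu(B)=1$. Let $r(\gamma,b)$ be the logarithm of the Radon--Nikodym derivative, so that
$$\nu(\gamma D)=\int_De^{r(\gamma,b)}\,d\nu(b)\ \ \ \mbox{and}\ \ \ r(\gamma\delta,b)=r(\gamma,\delta b)+r(\delta,b).$$
We may assume that the second identity holds everywhere. The Maharam extension of $B$ is the space $\Omega=B\times\br$ with the action $\gamma(b,t)=(\gamma b,t+r(\gamma,b))$, which preserves the measure $d\nu(b)\,e^{-t}dt$. For $x=(b_1,\ldots,b_k)\in B^k$ we denote by $r(\gamma,x)$ the vector $(r(\gamma,b_i))\in\br^k$ and by $|r(\gamma,x)|$ its maximum norm. We shall also need the measures
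$$d\nu_{\gamma}(b)=e^{r(\gamma,b)/2}\,d\nu(b).$$
Since $\int e^{r(\gamma,b)}d\nu(b)=1$, they satisfy
\begin{equation}\label{tail}\nu_{\gamma}(B)\leq1\ \ \ \mbox{and}\ \ \ \nu_{\gamma}(\{b:|r(\gamma,b)|>t\})\leq2e^{-t/2}\ \ \ (t\geq0).\end{equation}

\begin{pr}\label{pr1}
(i) Let $D\subseteq B^k$ be measurable and suppose that for each $x\in D$ there are at most $N$ elements $\gamma$ with $|r(\gamma,x)|\leq1$. Then the function
$$h(\gamma)=\nu_{\gamma}^k(D\cap\gamma^{-1}D)$$
is in $\ell^p(\Gamma)$ for every $p>1$.

(ii) If $E\subseteq B^m$ is not null and $\sum_{\gamma}\nu_{\gamma}^m(E\cap\gamma^{-1}E)<\infty$, then $E$ contains a wandering set.
\end{pr}

\begin{proof}
(i) For a positive integer $t$ let
$$D_{\gamma,t}=\{x\in D\cap\gamma^{-1}D:\ |r(\gamma,x)|\leq t\}.$$
Fix $x\in D$ and a unit cube in $\br^k$ with sides parallel to the axes. If $\gamma x\in D$ and both $r(\gamma,x)$ and $r(\gamma',x)$ lie in this cube, then $|r(\gamma'\gamma^{-1},\gamma x)|\leq1$, which leaves at most $N$ possibilities for $\gamma'$. Hence $x$ belongs to at most $N(2t)^k$ of the sets $D_{\gamma,t}$, and $\sum_{\gamma}\nu^k(D_{\gamma,t})\leq N(2t)^k$. Since $\sqrt{s}\leq(1+s)/2$ and $\gamma D_{\gamma,t}=D_{\gamma^{-1},t}$, we have
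$$\sum_{\gamma}\nu_{\gamma}^k(D_{\gamma,t})\leq\frac12\sum_{\gamma}\left(\nu^k(D_{\gamma,t})+\nu^k(D_{\gamma^{-1},t})\right)\leq N(2t)^k.$$
On the other hand, $h(\gamma)\leq\nu_{\gamma}^k(D_{\gamma,t})+2ke^{-t/2}$ by (\ref{tail}). So the number of elements $\gamma$ with $h(\gamma)>4ke^{-t/2}$ is at most $N(2t)^ke^{t/2}$. As $h\leq1$, it follows that for $p>1$
$$\sum_{\gamma}h(\gamma)^p\leq\sum_{t=1}^{\infty}\left(4ke^{-(t-1)/2}\right)^pN(2t)^ke^{t/2}<\infty.$$

(ii) Let $E_{\gamma}$ be the set of all $(b_1,\ldots,b_m)\in E\cap\gamma^{-1}E$ such that $\sum_ir(\gamma,b_i)\geq0$. Then $\nu^m(E_{\gamma})\leq\nu_{\gamma}^m(E\cap\gamma^{-1}E)$, so there is a finite symmetric set $F\subseteq\Gamma$ such that $W=E\setminus\bigcup_{\gamma\notin F}E_{\gamma}$ is not null. If both $x$ and $\gamma x$ are in $E$, then $x\in E_{\gamma}$ or $\gamma x\in E_{\gamma^{-1}}$, since $r(\gamma^{-1},\gamma x)=-r(\gamma,x)$. Thus $\gamma W\cap W=\emptyset$ for $\gamma\notin F$.
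\end{proof}

\begin{theorem}\label{th2}
Suppose that $\beta_n(\Gamma)>0$ and that $B$ is amenable. Then $B^{2n+2}$ is not conservative. If moreover $B^{n+1}$ is ergodic, then $B^{n+2}$ is not conservative.
\end{theorem}

\begin{proof}
Put $k=n+1$. The Maharam extension $\Omega$ is amenable, hence by Theorem \ref{th1} the space $\Omega^k=B^k\times\br^k$ contains a wandering set. Applying Remark \ref{re}(ii) to the sets $B^k\times[-t,t]^k$ ($t=1,2,\ldots$), we see that the set
$$D_{\infty}=\{x\in B^k:\ \{\gamma:|r(\gamma,x)|\leq t\}\mbox{ is finite for every }t\}$$
is not null. It is invariant by the cocycle identity. Let $D$ consist of those $x\in D_{\infty}$ for which at most $N$ elements $\gamma$ satisfy $|r(\gamma,x)|\leq1$. These sets increase to $D_{\infty}$ as $N\to\infty$, so we can choose $N$ such that $D$ is not null. Let $h$ be as in Proposition \ref{pr1}(i). For $E=D\times D$ we have
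$$\sum_{\gamma}\nu_{\gamma}^{2k}(E\cap\gamma^{-1}E)=\sum_{\gamma}h(\gamma)^2<\infty,$$
hence $B^{2k}$ is not conservative by Proposition \ref{pr1}(ii).

If $B^k$ is ergodic, then $D_{\infty}$ is conull and we can choose $N$ so that $\nu^k(D)>k/(k+1)$. Let now $E$ be the set of all points of $B^{k+1}$ such that the omission of any one coordinate gives a point of $D$. Then $E$ is not null. The set $E\cap\gamma^{-1}E$ is obtained in the same way from $D\cap\gamma^{-1}D$, so the Loomis--Whitney inequality for the product measure $\nu_{\gamma}^{k+1}$ gives
$$\nu_{\gamma}^{k+1}(E\cap\gamma^{-1}E)\leq h(\gamma)^{(k+1)/k}.$$
The right side is summable, and Proposition \ref{pr1}(ii) applies again.
\end{proof}

\begin{co}\label{co}
If $\beta_n(\Gamma)>0$ for some $n\geq1$, then $a(\Gamma)\leq2n+1$ and $e(\Gamma)\leq n+1$.
\end{co}

\begin{proof}
Assume that $B$ is amenable and that either $B^{2n+2}$ has finitely many ergodic components or $B^{n+2}$ is ergodic. The same then holds for all the lower powers. Passing to an ergodic component of $B$, we may assume that $B$ either has no atoms or is a single orbit.

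In the first case the power in question contains a wandering set $W$ by Theorem \ref{th2}. The orbit relation on $W$ has finite classes almost everywhere, so it has a non-null transversal. We can split the transversal into infinitely many non-null pieces. Their saturations are disjoint, which is a contradiction.

In the second case the counting measure is invariant, so by Theorem \ref{th1} some point of $B^{n+1}$ has a finite stabilizer. Since $n\geq1$, the group $\Gamma$ is infinite, hence so is $B$. The stabilizer then has infinitely many orbits on $B$, so that $\Gamma$ has infinitely many orbits on $B^{n+2}$. This is again a contradiction.
\end{proof}

\section{Quotients of hyperbolic groups and their homology}

Recall that the \emph{height} $\hgt\Lambda$ of a subgroup $\Lambda$ of a group $G$ is the largest number of distinct cosets $g_j\Lambda$ such that $\bigcap_jg_j\Lambda g_j^{-1}$ is infinite. Thus $\hgt\Lambda=0$ means that $\Lambda$ is finite. We denote by $\hd\Lambda$ the homological dimension of $\Lambda$ over $\bc$; it does not increase when we pass to a subgroup. `Virtually special' will mean virtually compact special in the sense of \cite{W}. Apart from the theorem below, we only need to know that finitely generated free groups are virtually special and that virtually special groups are residually finite.

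Let $P_1,\ldots,P_l$ be an almost malnormal family of quasiconvex subgroups of a hyperbolic group $G$, so that $G$ is hyperbolic relative to this family \cite{Bo}. By a \emph{filling} we mean a quotient map $\pi:G\to\bar G=G/N$, where $N$ is the normal closure of a family of finite index normal subgroups $N_i$ of $P_i$. A statement holds for all \emph{sufficiently deep} fillings if it holds whenever the $N_i$ avoid a certain finite subset of $G\setminus\{1\}$. We shall use the following known results.

\begin{theorem}\label{fill}
(i) {\rm (Osin \cite{O}.)} Given a finite set $S\subseteq G$, for all sufficiently deep fillings $\bar G$ is hyperbolic and $\pi$ is injective on $S$.

(ii) {\rm (Sun \cite{Su}.)} For all sufficiently deep fillings there are left transversals $T_i$ of $P_iN$ in $G$ such that $N$ is the free product of the groups $tN_it^{-1}$ ($t\in T_i$, $i=1,\ldots,l$).

(iii) {\rm (Wise \cite{W}; see also \cite{AGM2}.)} If $G$ is virtually special, then there are finite index subgroups $P_i^0$ of $P_i$ such that $\bar G$ is virtually special whenever $N_i\subseteq P_i^0$ for all $i$.
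\end{theorem}

\begin{theorem}[Agol, Groves and Manning {\cite[Appendix]{A}}, \cite{AGM1}]\label{agm}
Let $\Lambda$ be an infinite quasiconvex subgroup of a hyperbolic group $G$. There exist finite almost malnormal families of quasiconvex subgroups $(D_j)$ in $\Lambda$ and $(P_i)$ in $G$, a surjection $j\mapsto i(j)$ and elements $c_j\in G$, such that $D_j$ has finite index in $c_jP_{i(j)}c_j^{-1}$ and the following holds. For each sufficiently deep filling $\pi$ of $G$ along $(P_i)$ with
\begin{equation}\label{hfill}M_j:=c_jN_{i(j)}c_j^{-1}\subseteq D_j\ \ \mbox{for all }j,\end{equation}
the group $\pi(\Lambda)$ is quasiconvex in $\bar G$, its height is smaller than $\hgt\Lambda$, and the kernel of $\pi|\Lambda$ is the normal closure in $\Lambda$ of the groups $M_j$.
\end{theorem}

The next lemma is a simple case of the excision principle of \cite{PS}.

\begin{lemma}\label{hom}
Suppose that a filling satisfies the conclusion of Theorem \ref{fill}(ii) and that $\hd N_i\leq d$ for all $i$. Then for each $\bar G$-module $V$ the map $H_n(G;V)\to H_n(\bar G;V)$ is injective if $n>d$ and surjective if $n>d+1$.
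\end{lemma}

\begin{proof}
For $q\geq1$ the space $H_q(N;\bc)$ is the direct sum of the spaces $H_q(tN_it^{-1};\bc)$. Since inner automorphisms of $N$ act trivially on homology, $\bar G$ permutes these summands, transitively for each $i$ and with the stabilizers conjugate to the finite groups $\pi(P_i)$. So $H_q(N;V)=H_q(N;\bc)\otimes V$ is a direct sum of modules induced from finite subgroups. By Shapiro's lemma the terms
$$E^2_{p,q}=H_p(\bar G;H_q(N;V))$$
of the Lyndon--Hochschild--Serre spectral sequence therefore vanish if $p,q\geq1$. They also vanish if $q>d$. Hence the kernel of the map in question is a quotient of $E^2_{0,n}$ and, for $n\geq2$, its cokernel embeds into $E^2_{0,n-1}$.
\end{proof}

\begin{pr}\label{pr2}
Let $\Lambda$ be a virtually special quasiconvex subgroup of a hyperbolic group $G$, with
\begin{equation}\label{sum}\hd\Lambda+\hgt\Lambda\leq k,\end{equation}
and let $S\subseteq G$ be finite. Then there is a homomorphism $\pi$ from $G$ onto a hyperbolic group $G'$ such that $\pi(\Lambda)$ is finite, $\pi$ is injective on $S$, and $H_k(G;V)\to H_k(G';V)$ is injective for every $G'$-module $V$.
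\end{pr}

\begin{proof}
We use induction on $\hgt\Lambda$, as in the proof of \cite[Theorem A.1]{A}. If the height is $0$, we take the identity map. Otherwise $\hd\Lambda<k$. Let $(P_i)$ and $(D_j)$ be as in Theorem \ref{agm}. Each $P_i$ has a subgroup of finite index which is conjugate into $\Lambda$, so $P_i$ is residually finite. Hence we can choose $N_i$ inside any given finite index subgroup of $P_i$ and disjoint from any given finite subset of $G\setminus\{1\}$. In particular we can arrange simultaneously that
\begin{itemize}
\item (\ref{hfill}) and the conclusion of Theorem \ref{agm} hold;
\item parts (i) and (ii) of Theorem \ref{fill} apply to the filling of $G$ by the $N_i$;
\item parts (ii) and (iii) of Theorem \ref{fill} apply to the filling of $\Lambda$ by the $M_j$.
\end{itemize}
The image $\bar\Lambda$ of $\Lambda$ in $\bar G$ is the last mentioned filling, so it is virtually special. The groups $M_j$ and $N_i$ embed into $\Lambda$. Therefore Lemma \ref{hom} with $d=\hd\Lambda$, applied to both fillings, shows that $H_k(G;V)\to H_k(\bar G;V)$ is always injective and that $\hd\bar\Lambda\leq\hd\Lambda+1$. Since $\hgt\bar\Lambda<\hgt\Lambda$, the subgroup $\bar\Lambda$ of $\bar G$ again satisfies (\ref{sum}). We apply the inductive hypothesis to it and to the image of $S$, and compose the two maps.
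\end{proof}

Now we can perform one step of the construction described in the Introduction.

\begin{pr}\label{step}
Let $k\geq2$, let $\Gamma$ be a hyperbolic group and $E\subseteq\Gamma$ a finite set. There exist a hyperbolic group $\Gamma'$, a homomorphism $\phi:\Gamma\to\Gamma'$ and finite subgroups $K_1,\ldots,K_k$ of $\Gamma'$ such that:

(i) $\phi$ is injective on $E$;

(ii) $H_k(\Gamma;V)\to H_k(\Gamma';V)$ is injective for every $\Gamma'$-module $V$;

(iii) for all $g_1,\ldots,g_k\in E$ there is $\gamma\in\Gamma'$ with $\gamma\phi(g_i)\in K_i$ for all $i$.
\end{pr}

\begin{proof}
Let $\Sigma$ be the set of all $k$-tuples $\sigma=(\sigma_1,\ldots,\sigma_k)$ of the form $\sigma_i=g_1^{-1}g_i$ with $g_i\in E$, except for $(1,\ldots,1)$. Note that always $\sigma_1=1$. Let $F_0$ be the free group on letters $x_{\sigma}$ ($\sigma\in\Sigma$), let $F$ be the free group on these and $k$ further letters $s_1,\ldots,s_k$, and put $G=\Gamma*F$. Then $G$ is hyperbolic. Define homomorphisms $\theta_i:F_0\to G$ by $\theta_i(x_{\sigma})=x_{\sigma}\sigma_i$, and let $\Lambda$ be the subgroup generated by the groups $s_i\theta_i(F_0)s_i^{-1}$ ($i=1,\ldots,k$).

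The retraction $\rho:G\to F$ which kills $\Gamma$ maps the generators $s_ix_{\sigma}\sigma_is_i^{-1}$ of $\Lambda$ to the elements $s_ix_{\sigma}s_i^{-1}$, which are a free basis of a subgroup of $F$. So $\Lambda$ is free and $\rho|\Lambda$ is injective. Since $\rho(\Lambda)$ is undistorted in $F$, the group $\Lambda$ is undistorted, hence quasiconvex, in $G$.

We first claim that
\begin{equation}\label{int}\bigcap_{i=1}^ks_i^{-1}\Lambda s_i=\{1\}.\end{equation}
Let $w$ be in the intersection and $v=\rho(w)$. If a reduced word in $s_i^{-1}\rho(\Lambda)s_i$ contains any of the letters $s_j^{\pm1}$, then the first such letter is $s_i^{-1}$. Since $k\geq2$, it follows that $v\in F_0$. As $\rho$ is injective on $s_i^{-1}\Lambda s_i$, we have $w=\theta_i(v)$ for all $i$, hence $\theta_i(v)=\theta_1(v)=v$. Suppose that $v\ne1$. Replacing $v$ by $v^{-1}$ if necessary, we may assume that its reduced word contains a letter $x_{\sigma}$ with exponent $+1$. In the normal form of $\theta_i(v)$ the element of $\Gamma$ following this letter is $\sigma_i(\sigma'_i)^{-1}$ if the next letter of $v$ is some $x_{\sigma'}^{-1}$, and it is $\sigma_i$ otherwise. By the uniqueness of normal forms this element is $1$ for all $i$. In the first case $\sigma'=\sigma$, which is impossible in a reduced word. In the second case $\sigma=(1,\ldots,1)$, which was excluded. This proves (\ref{int}).

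Next we show that $\hgt\Lambda\leq k-1$. Let $T$ be the Bass--Serre tree with the vertex set $G/\Gamma$ and with an edge $(g,y)$ from $g\Gamma$ to $gy\Gamma$ for each $g\in G$ and each free generator $y$ of $F$. The $\Lambda$-translates of the edges $(1,s_i)$ and $(s_i,x_{\sigma})$ form a subtree $T_{\Lambda}$, since $s_ix_{\sigma}\Gamma=(s_ix_{\sigma}\sigma_is_i^{-1})s_i\Gamma$. Suppose that an element $w\ne1$ fixes $k$ distinct cosets $a\Lambda$. Then $\rho(w)\ne1$, so $w$ fixes no vertex of $T$, and its axis lies in each of the corresponding trees $aT_{\Lambda}$. An edge $(g,s_i)$ lies in $aT_{\Lambda}$ only if $a\Lambda=g\Lambda$, so the axis contains no such edge. Thus it contains an edge $(g,x_{\sigma})$, and this lies in $aT_{\Lambda}$ only if $a\Lambda=gs_i^{-1}\Lambda$ for some $i$. Consequently $w$ fixes all the $k$ cosets $gs_i^{-1}\Lambda$, and $g^{-1}wg$ contradicts (\ref{int}).

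Since $\hd\Lambda\leq1$, we may apply Proposition \ref{pr2} with $S=E$ to obtain $\pi:G\to\Gamma'$. Put $\phi=\pi|\Gamma$ and $K_i=\pi(\theta_i(F_0))$. Each $K_i$ is conjugate into $\pi(\Lambda)$, hence finite. Then (i) is clear, and (ii) holds because $H_k(\Gamma;V)\to H_k(\Gamma*F;V)$ is an isomorphism for $k\geq2$. To prove (iii), let $\sigma=(g_1^{-1}g_i)_i$. We take $\gamma=\pi(x_{\sigma}g_1^{-1})$ if $\sigma\in\Sigma$, so that $\gamma\phi(g_i)=\pi(\theta_i(x_{\sigma}))$, and $\gamma=\pi(g_1^{-1})$ if $\sigma=(1,\ldots,1)$.
\end{proof}

\section{On the values of the amenability degree}

The amenable space in the following proposition is the boundary of a time dependent random walk, as in \cite{CW}.

\begin{pr}\label{erg}
If a countable group $\Gamma$ has the property {\rm (P$_k$)}, then $e(\Gamma)\geq k$.
\end{pr}

\begin{proof}
Let $A_1\subseteq A_2\subseteq\ldots$ be nonempty finite sets with the union $\Gamma$. We define recursively probability measures $\mu_m$ on $\Gamma$ with finite supports $C_m$. Put
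$$E_m=A_mC_1\cdots C_{m-1},$$
choose finite subgroups $K_{m,1},\ldots,K_{m,k}$ for $E_m$ by (P$_k$), and let $\mu_m$ be the average of the uniform measures on these $k$ subgroups. Note that $E_mC_m\subseteq E_{m+1}$.

Let $X=\prod_m(C_m,\mu_m)$. Call two points $(g,x)$ and $(g',x')$ of $\Gamma\times X$ equivalent if for some $m$ we have $x_j=x_j'$ for all $j>m$ and
$$gx_1\cdots x_m=g'x_1'\cdots x_m'.$$
This relation is preserved by the left translations, so $\Gamma$ acts on the space $B$ of its ergodic components. In other words, $B$ is the Mackey range of a $\Gamma$-valued cocycle on the tail relation of $X$. The tail relation is generated by a free ergodic action of the abelian group $\bigoplus_m\bz/|C_m|\bz$. The range of a cocycle of an amenable ergodic action is amenable \cite[Theorem 3.3]{Z}, so $B$ is amenable.

To prove that $B^k$ is ergodic, take a bounded real invariant function on $B^k$ and lift it to a function $f$ on $\Gamma^k\times X^k$. We write the points of this space as $(g,x_1,x_2,\ldots)$, where now $g\in\Gamma^k$ and $x_j\in C_j^k$. Since $f$ is invariant under the equivalence relation in each of the $k$ coordinates, its integral over the variables $x_m,x_{m+1},\ldots$ depends only on the product $gx_1\cdots x_{m-1}\in\Gamma^k$. Denote it by $f_m(gx_1\cdots x_{m-1})$. The functions $f_m$ are bounded by $\|f\|_{\infty}$, are invariant under the diagonal left action of $\Gamma$, and satisfy
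\begin{equation}\label{harm}f_m(g)=\sum_{c\in C_m^k}\mu_m^k(c)f_{m+1}(gc).\end{equation}
The measure $\mu_m^k$ dominates $k^{-k}$ times the uniform measure on $K=K_{m,1}\times\cdots\times K_{m,k}$. If $g\in E_m^k$, then $\gamma gK=K$ for some $\gamma\in\Gamma$, so the average of $f_{m+1}$ over $gK$ does not depend on $g$. Hence the oscillation $o_m$ of $f_m$ on $E_m^k$ satisfies
$$o_m\leq(1-k^{-k})\,o_{m+1}.$$
The sequence $(o_m)$ is bounded, so it is zero. Thus $f_m$ is constant on $E_m^k$, and by (\ref{harm}) the constant does not depend on $m$. By the martingale convergence theorem $f(g,x)=\lim_mf_m(gx_1\cdots x_{m-1})$ almost everywhere, and the argument on the right side is in $E_m^k$ as soon as $g\in A_m^k$. So $f$ is constant.
\end{proof}

To start the construction we need a hyperbolic group whose $\ell^2$-homology in degree $k$ remains visible with coefficients coming from other groups.

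\begin{ex}\label{ex}
Let $k\geq2$. By Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} there is a finite flag complex $\Delta$ without induced $4$-cycles which is an orientable closed pseudomanifold of dimension $k-1$. In particular $\Delta$ carries a nonzero $(k-1)$-cycle $z=\sum_{\sigma}z_{\sigma}\sigma$. Let $q$ be twice the number of vertices of $\Delta$, and let $\Gamma_0$ be the graph product of cyclic groups $G_s$ of order $q$, one for each vertex $s$, over the $1$-skeleton of $\Delta$. This group is hyperbolic, since there are no induced $4$-cycles \cite{Me}.

For a simplex $\sigma$ of $\Delta$, possibly empty, let $G_{\sigma}=\prod_{s\in\sigma}G_s$. The group $\Gamma_0$ acts on a contractible $k$-dimensional cube complex $\mathcal{X}$, the associated right-angled building \cite{D}. Its cubes are the intervals of cosets $[gG_{\sigma'},gG_{\sigma}]$ with $\sigma'\subseteq\sigma$. The stabilizer of such a cube is the finite group $gG_{\sigma'}g^{-1}$, which fixes the cube pointwise. So $H_*(\Gamma_0;V)$ is the homology of the complex $V\otimes_{\bc\Gamma_0}C_*(\mathcal{X};\bc)$. Consider the $k$-chain
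$$c=\sum_{\sigma}z_{\sigma}[G_{\emptyset},G_{\sigma}].$$
Its cubes have trivial stabilizers and lie in different orbits. In $\partial c$ the faces which contain the vertex $G_{\emptyset}$ cancel, because $z$ is a cycle. Each of the remaining faces is of the form $[G_s,G_{\sigma}]$ and so is fixed by some $G_s$.

Now let $\Gamma_0\to\Gamma$ be any homomorphism into a countable group which is injective on each $G_s$. The average of the image of $G_s$ is a projection $p_s\in\U(\Gamma)$ of trace $1/q$, hence $p=1-\bigvee_sp_s$ has trace at least $1/2$. For $v\in\U(\Gamma)p$ we have $vp_s=0$ for all $s$, so $v\otimes c$ is a cycle. As there are no cells of dimension $k+1$, the map $v\mapsto v\otimes c$ embeds $\U(\Gamma)p$ into the homology, and therefore
\begin{equation}\label{half}\dim_{\U(\Gamma)}H_k(\Gamma_0;\U(\Gamma))\geq\frac12.\end{equation}
\end{ex}

\begin{theorem}\label{th3}
For every integer $k\geq2$ there exists a countable group $\Gamma$, a direct limit of hyperbolic groups, such that $\beta_k(\Gamma)>0$,
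$$k\leq e(\Gamma)\leq k+1\ \ \ \mbox{and}\ \ \ k\leq a(\Gamma)\leq2k+1.$$
In particular $3<a(\Gamma)<\infty$ if $k\geq4$, and the amenability degree takes infinitely many finite values.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ be the group of Example \ref{ex} and $S_0=\bigcup_sG_s$. Given a hyperbolic group $\Gamma_m$ with a finite generating set $S_m$, apply Proposition \ref{step} to the ball $E$ of radius $m+1$ in $\Gamma_m$. This gives a homomorphism $\phi_m:\Gamma_m\to\Gamma_{m+1}$. Choose a finite generating set $S_{m+1}$ of $\Gamma_{m+1}$ which contains $\phi_m(S_m)$, and continue. Let $\Gamma$ be the direct limit of this sequence.

Each finite subset of $\Gamma$ is contained in the image of one of the chosen balls, and the image of a finite group is finite. So $\Gamma$ has the property (P$_k$) by Proposition \ref{step}(iii), and Proposition \ref{erg} shows that $a(\Gamma)\geq e(\Gamma)\geq k$.

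By Proposition \ref{step}(i) the map $\Gamma_0\to\Gamma$ is injective on $S_0$, so (\ref{half}) holds. Regard $V=\U(\Gamma)$ as a module over each $\Gamma_m$. Then
$$H_k(\Gamma;V)=\varinjlim H_k(\Gamma_m;V).$$
The connecting maps are $\U(\Gamma)$-linear, and they are injective by Proposition \ref{step}(ii). Hence $H_k(\Gamma_0;V)$ embeds into $H_k(\Gamma;V)$, so that $\beta_k(\Gamma)\geq1/2$. The two upper bounds now follow from Corollary \ref{co}.
\end{proof}

New generators are adjoined at each step of the above construction, so it leaves the following question open.

\medskip
{\bf Problem.} Is there a finitely generated group with $3<a(\Gamma)<\infty$? Is every integer $k\geq2$ the amenability degree of some countable group?

\end{document}
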